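\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage[parfill]{parskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\chr}{\operatorname{char}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Voronoi percolation: stability and giant cycles]{Voronoi Percolation: Stability at a Fixed Scale and Giant Cycles in Every Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the topology of Voronoi percolation on a large $d$-dimensional torus. We show that raising $p$ by a constant multiple of $\delta$ makes increasing topological properties stable under $\delta$-perturbations of the points, with a constant independent of the size of the torus. Schweinhart and Shuman obtained stability for polynomially small $\delta$. We also prove a sharp threshold theorem for all increasing translation invariant events. It yields a sharp transition for giant $i$-cycles for every $i$ and $d$, where previously the case $d=2i$ was known. The thresholds are superadditive in $i$, hence strictly ordered, and we identify their limits in degrees $1$, $d/2$ and $d-1$.
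\end{abstract}

\maketitle

\section{Introduction}

In Voronoi percolation, each cell of the Voronoi diagram of a Poisson process is colored red with probability $p$ and white otherwise. Let $p_c=p_c(d)$ be the critical probability for an unbounded red component in $\R^d$. Bollob\'as and Riordan~\cite{BR} proved that $p_c(2)=1/2$. On a torus one can ask for more than long paths: a red $i$-cycle is called \textbf{giant} if it is nonzero in the homology of the torus. The study of such cycles was begun by Bobrowski and Skraba~\cite{BS1,BS2} and continued for lattice models by Duncan, Kahle, and Schweinhart~\cite{DKS}. Schweinhart and Shuman~\cite{SS} recently showed that, for Voronoi percolation with $d=2i$, giant $i$-cycles appear at $p=1/2$. Their main tool is a stability theorem which permits a discretization with polynomially small mesh.

We obtain stability with a fixed mesh, and a sharp transition in every degree. Both come from one local observation. A bounded number of red points surrounding a ball shields the rest of the torus from any white point that could be placed inside, and does at least as much as any red points placed there, however large the neighboring cells are. We call such an arrangement a cage.

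Let $\T=\T^d_N$ be the flat torus $\R^d/2N\mathbb{Z}^d$, where $d\geq2$ and $N$ is larger than a constant depending on $d$. Let $Z$ be a Poisson process of intensity $1$ on $\T$, whose points we call \textbf{sites}. Under $\PP_p$ the sites are split into a red set $R$ and a white set $W$. Put
\begin{align*}
P&=\{x:\dist(x,R)\leq \dist(x,W)\},\\
P_\delta&=\{x:\dist(x,R)+\delta\leq \dist(x,W)\}.
\end{align*}
Thus $P$ is the union of the red cells, and a point of $P_\delta$ stays red whenever each site is moved by at most $\delta/2$.

An \textbf{event} is a Borel family $X$ of compact subsets of $\T$, and $\PP_p(X)$ means $\PP_p(P\in X)$. The event is \textbf{increasing} if it is closed under passing to supersets. It is \textbf{topological} if it is invariant under homeomorphisms of $\T$ isotopic to the identity. Our first result is the stability theorem.

\begin{theorem}\label{thm:stable}
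Let $0<\kappa<1/2$. There are constants $C_0,C,c>0$, depending only on $d$ and $\kappa$, with the following property. If $0<\delta\leq1$ and $\kappa\leq p<q=p+C_0\delta\leq1-\kappa$, then every increasing topological event $X$ satisfies
\begin{equation}\label{eq:stable}
\PP_p(P\in X)\leq \PP_{q}(P_\delta\in X)+Ce^{-cN^d}.
\end{equation}
Moreover, $\PP_p$ and $\PP_q$ can be coupled so that, with probability at least $1-Ce^{-cN^d}$, a homeomorphism isotopic to the identity carries the set $P$ of the first configuration into the set $P_\delta$ of the second.
\end{theorem}

The coupling of \cite[Theorem 1]{SS} tolerates perturbations of size $N^{-\epsilon_0}$, for fixed $\epsilon_0>0$. Here the size is proportional to $q-p$ and does not depend on $N$. Their coupling gives a literal inclusion of sets, while ours gives an inclusion up to isotopy. Topological events do not see this difference, and Corollary~\ref{cor:discrete} gives the discretization of~\cite{SS} with constant mesh.

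Sharp thresholds turn out to need neither a fine discretization nor topological invariance.

\begin{theorem}\label{thm:sharp}
Let $0<\kappa<1/2$. There is $c=c(d,\kappa)>0$ such that, for every increasing translation invariant event $X$ and all $p\in[\kappa,1-\kappa]$,
\[\frac{d}{dp}\PP_p(X)\geq c\,(\log N)\,\PP_p(X)\bigl(1-\PP_p(X)\bigr).\]
\end{theorem}

Fix a field $\F$ of coefficients. Let $A_i$ be the event that the map $H_i(P)\to H_i(\T)$ is nonzero, and $S_i$ the event that it is surjective. For $1\leq i\leq d-1$ define $\lambda_i=\lambda_i(N,d,\F)$ by $\PP_{\lambda_i}(A_i)=1/2$, and set $\lambda_d=1$.

\begin{theorem}\label{thm:homological}
There are constants $C,c>0$ depending only on $d$ such that the following hold for $1\leq i\leq d-1$.
\begin{enumerate}
\item[(a)] If $\chr(\F)\neq2$, then
\[\begin{cases}
\PP_p(A_i)\leq CN^{-c(\lambda_i-p)} & p\leq\lambda_i,\\
\PP_p(S_i)\geq 1-CN^{-c(p-\lambda_i)} & p\geq\lambda_i,
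\end{cases}\]
and $|\lambda_i+\lambda_{d-i}-1|\leq C/\log N$.
\item[(b)] For every field and $1\leq j\leq d-i$, we have $\lambda_{i+j}\geq\lambda_i+\lambda_j-C/\log N$.
\item[(c)] For every field, as $N\to\infty$,
\[\begin{cases}
\PP_p(A_1)\to0 & p<p_c,\\ \PP_p(S_1)\to1 & p>p_c,
\end{cases}\qquad
\begin{cases}
\PP_p(A_{d-1})\to0 & p<1-p_c,\\ \PP_p(S_{d-1})\to1 & p>1-p_c.
\end{cases}\]
\end{enumerate}
\end{theorem}

The first part of the next corollary is a quantitative form of \cite[Theorem 2]{SS}.

\begin{corollary}\label{cor:main}
\leavevmode
\begin{enumerate}
\item[(a)] If $d=2i$ and $\chr(\F)\neq2$, then for all $0<\epsilon\leq1/2$,
\[\PP_{1/2-\epsilon}(A_i)\leq CN^{-c\epsilon},\qquad \PP_{1/2+\epsilon}(S_i)\geq1-CN^{-c\epsilon}.\]
\item[(b)] For every field, $\liminf_{N}(\lambda_{i+1}-\lambda_i)\geq p_c>0$ when $1\leq i\leq d-2$. If $\chr(\F)\neq2$ and $i<d/2$, then $\limsup_N\lambda_i\leq\frac12\bigl(1-(d-2i)p_c\bigr)$.
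\item[(c)] $p_c(d)\leq1/d$. In particular, unbounded red and white components coexist in $\R^d$ when $d\geq3$ and $1/d<p<1-1/d$.
\end{enumerate}
\end{corollary}

So when $\chr(\F)\neq2$ the model has $d-1$ well separated sharp transitions, and for $d\leq4$ all of their limits are identified. Bobrowski and Skraba conjectured such a strict ordering for the Boolean model \cite[Conjecture 3.2]{BS2}. For lattice models, sharp threshold functions, their limits in degrees $1$, $d/2$, $d-1$, and strict inequalities between their upper limits were proved in~\cite{DKS}. Our proof of the ordering is different and gives an explicit gap.

Two questions remain open. We do not prove that $\lambda_i$ converges when $2\leq i\leq d-2$ and $i\neq d/2$, a case that first occurs for $d=5$. The corresponding statement for lattices is a conjecture of~\cite{DKS}; see also~\cite{Gorski}. Nor do we remove the restriction on the characteristic in Theorem~\ref{thm:homological}(a), although (c) gives a sharp transition over every field in the two extreme degrees.

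\section{Background}

Constants $c,C>0$ may change from line to line. Unless stated otherwise they depend only on $d$ and $\kappa$, and $p\in[\kappa,1-\kappa]$ in Sections~\ref{sec:pivotal} and~\ref{sec:coupling}. We write $|x-y|$ for distance in $\T$, and $B(x,\rho)$ and $\bar B(x,\rho)$ for open and closed balls.

\subsection{Voronoi percolation}
We interpolate between $P$ and $P_\delta$ by giving weights to the white sites. Fix $\delta\in[0,1]$. A \textbf{configuration} $\omega$ consists of finitely many distinct sites, each of which is red, light, or heavy. Light and heavy sites are white, and have weight $t_w=0$ and $t_w=\delta$ respectively. Set
\[r(x)=\dist(x,R),\qquad \psi(x)=\min_{w\in W}\bigl(|x-w|-t_w\bigr),\qquad P(\omega)=\{r\leq\psi\}.\]
A minimum over the empty set is $+\infty$, and we put $P(\omega)=\varnothing$ if $R=\varnothing$. Adding a red site enlarges $P(\omega)$ and adding a white site shrinks it. For a fixed number of sites of each type, $P(\omega)$ is upper semicontinuous in their positions, so it is a Borel function of $\omega$ for the Hausdorff topology.

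Under $\PP_{p,s}$, the points of $Z$ are independently red, light, or heavy with probabilities $p$, $(1-p)(1-s)$, and $(1-p)s$. Then $P(\omega)=P$ when $s=0$, and $P(\omega)=P_\delta$ when $s=1$.

Partition $\T$ into congruent half-open cubes with diameter in $[1/2,1]$, and call them \textbf{tiles}. Let $\G$ be the event that every open ball of radius $N/10$ contains a site. A union bound over a bounded number of balls of radius $N/20$ gives
\begin{equation}\label{eq:G}
\PP(\G^c)\leq Ce^{-cN^d}.
\end{equation}

We use the following facts about the model in $\R^d$. Let $\Lambda_L=[-L,L]^d$.

\begin{theorem}\label{thm:known}
\leavevmode
\begin{enumerate}
\item[(i)] {\rm(\cite{BBQ,BR})} We have $0<p_c(d)<1$ and $p_c(2)=1/2$.
\item[(ii)] {\rm(\cite[Theorem 1]{DRT})} If $p<p_c$, there is $c_p>0$ such that a red path joins the origin to distance $n$ with probability at most $e^{-c_pn}$, for all $n\geq1$.
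\item[(iii)] {\rm(\cite[Theorem 1.2]{DS})} If $d\geq3$ and $p>p_c$, then with probability tending to $1$ as $L\to\infty$, the red part of $\Lambda_{2L}$ has only one component crossing $\Lambda_L\setminus\Lambda_{L/2}$.
\end{enumerate}
\end{theorem}

\subsection{Homological percolation and discretization}
For compact $K\subset\T$, let $V_i(K)$ be the intersection of the images of $H_i(U)\to H_i(\T)$ over all open $U\supset K$. Since $H_i(\T)$ is finite dimensional, $V_i(K)$ equals this image for all sufficiently small $U$. For a polyhedron such as $P$, it is the image of $H_i(K)$.

The subspace $V_i(K)$ increases with $K$ and is unchanged by isotopies. Also $V_i(K')\subset V_i(K)$ for all $K'$ near $K$. Hence
\[A_i=\{V_i\neq0\}\qquad\text{and}\qquad S_i=\{V_i=H_i(\T)\}\]
are closed, increasing, topological events. In particular they are translation invariant.

\begin{definition}[Coarse state, following \cite{BR,SS}]
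Given a partition of $\T$ into congruent cubes, label a cube $-1$ if it contains a white site, $0$ if it contains no site, and $1$ otherwise. The labeling is the \textbf{coarse state}. We say $X_{\mathrm{stable}}$ occurs if $X$ occurs for every unweighted configuration with the same coarse state.
\end{definition}

\subsection{Probabilistic tools}
Let $X$ be an increasing event. Put $f(\omega)=\mathbf 1\{P(\omega)\in X\}$ and $g(p,s)=\E_{p,s}f$. Write $\omega+x^{\mathrm r}$, $\omega+x^{\mathrm l}$, $\omega+x^{\mathrm h}$ for $\omega$ with a red, light, or heavy site added at $x$, and define
\[I(x)=\E_{p,s}\bigl[f(\omega+x^{\mathrm r})-(1-s)f(\omega+x^{\mathrm l})-sf(\omega+x^{\mathrm h})\bigr]\geq0.\]
Given $Z$, the mean of $f$ is a polynomial in $p$ and $s$. Differentiating it and applying the Mecke formula \cite[Chapter 4]{LP} gives
\begin{align}
\partial_pg&=\int_\T I(x)\,dx,\label{eq:dp}\\
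-\partial_sg&=(1-p)\int_\T\E_{p,s}\bigl[f(\omega+z^{\mathrm l})-f(\omega+z^{\mathrm h})\bigr]\,dz.\label{eq:ds}
\end{align}

The Poincar\'e inequality \cite[Theorem 18.7]{LP} bounds the variance of a Poisson functional by the integral of the mean squared change caused by adding a point. For our $f$, this squared change, averaged over the type of a point added at $x$, has mean at most $I(x)$. Thus for Borel $\Omega\subset\T$,
\begin{equation}\label{eq:poincare}
\E\bigl[\operatorname{Var}(f\mid\omega\text{ outside }\Omega)\bigr]\leq\int_\Omega I(x)\,dx.
\end{equation}
By the Harris--FKG inequality \cite[Theorem 20.4]{LP}, increasing events are positively correlated. We also need two general theorems.

\begin{theorem}[Bourgain, Kahn, Kalai, Katznelson, and Linial \cite{BKKKL}, in the form of \cite{GJN}]\label{thm:bkkkl}
Let $E$ be an event of probability $t$ in a product of $n$ copies of a probability space. Define the influence of a coordinate as the probability that the conditional probability of $E$, given all other coordinates, lies in $(0,1)$. Then some coordinate has influence at least $c\,t(1-t)(\log n)/n$, where $c>0$ is absolute.
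\end{theorem}

\begin{theorem}[Kellerer \cite{Kel}]\label{thm:kellerer}
Let $\mu,\nu$ be probability measures on a Polish space $\mathcal K$, and let $\mathcal R\subset\mathcal K\times\mathcal K$ be Borel. The supremum of $\pi(\mathcal R)$ over couplings $\pi$ of $\mu$ and $\nu$ equals the infimum of $\mu(E_1)+\nu(E_2)$ over Borel sets with $\mathcal R\subset(E_1\times\mathcal K)\cup(\mathcal K\times E_2)$.
\end{theorem}

\subsection{Paper outline}
Section~\ref{sec:pivotal} uses cages to compare the influence of a region with $\partial_pg$, and deduces Theorem~\ref{thm:sharp} by the symmetry argument of Friedgut and Kalai~\cite{FK}. A comparison of this kind for infinitesimal boxes appears in~\cite{DRT}. Section~\ref{sec:topology} shows that changing a weight affects the topology only near an almost degenerate tuple of sites. Section~\ref{sec:coupling} proves Theorem~\ref{thm:stable} by a differential inequality in the manner of Aizenman and Grimmett~\cite{AG}. That method was applied to connection events in Voronoi percolation by Dembin and Severo~\cite{DS}. Section~\ref{sec:homological} treats giant cycles. None of the proofs uses a result of~\cite{SS}.

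\section{Asymptotics of pivotal regions}\label{sec:pivotal}

\subsection{Cages}
Fix $y_1,\dots,y_k\in\T$. Write $D_a=\bigcup_j\bar B(y_j,a)$ and $D=D_1$. Let $\omega^+$ be obtained from $\omega$ by deleting the sites in $D$ and declaring every point of $D$ to be a red site. Let $\omega^-$ be obtained in the same way with heavy white sites. The definition of $P(\cdot)$ still makes sense, and
\[P(\omega^-)\subset P(\omega')\subset P(\omega^+)\]
for every $\omega'$ that agrees with $\omega$ outside $D$.

\begin{definition}[Pivotal region]
The set $D$ is \textbf{pivotal} for $\omega$ if $P(\omega^+)\in X$ and $P(\omega^-)\notin X$.
\end{definition}

In particular, $D$ is pivotal whenever $f$ takes both values on configurations that agree with $\omega$ outside $D$.

\begin{definition}[Cage]
A \textbf{red cage} for $\omega$ is a configuration obtained by deleting all white sites in $D_5$ and adding red sites, in such a way that every point of $D_3$ is within distance $1$ of a red site. A \textbf{white cage} is defined by exchanging the two colors. The added white sites may have either weight.
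\end{definition}

\begin{lemma}\label{lem:cage}
If $\omega'$ is a red cage for $\omega$, then $P(\omega')\supset P(\omega^+)$. If it is a white cage, then $P(\omega')\subset P(\omega^-)$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the set of sites of $\omega'$ that have the color of the cage. If $x\in D_3$, then $\dist(x,\Sigma)\leq1$, while all sites of the other color are at distance at least $2$. As weights are at most $1$, it follows that $D_3\subset P(\omega')$ for a red cage and $D_3\cap P(\omega')=\varnothing$ for a white cage.

Now let $x\notin D_3$ and $y\in\bar B(y_j,1)$. A shortest path from $y_j$ to $x$ contains a point at distance $3$ from $y_j$, and that point is within distance $1$ of $\Sigma$. Therefore
\[\dist(x,\Sigma)\leq|x-y_j|-2\leq|x-y|-1.\]
For a red cage, this shows that $r(x)$ is no larger in $\omega'$ than in $\omega^+$. Also $\psi(x)$ is no smaller, since $\omega'$ has fewer white sites. For a white cage, it shows that $\psi(x)$ is no larger in $\omega'$ than in $\omega^-$, and $r(x)$ is no smaller since $\omega'$ has fewer red sites.
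\end{proof}

The next estimate drives both of our general theorems. Its exponential factor will control the large cells.

\begin{proposition}\label{prop:pivotal}
Let $k\leq d+3$. For all $y_1,\dots,y_k\in\T$ and all Borel $H\subset\T$,
\[\PP_{p,s}(D\text{ is pivotal and }H\text{ contains no site})\leq Ce^{-\kappa\vol(H)}\int_{D_5\cup H}I(x)\,dx.\]
\end{proposition}

\begin{proof}
Replacing $H$ by $H\setminus D_5$ enlarges the event and changes $\vol(H)$ by a bounded amount. So we may assume that $H$ is disjoint from $D_5$. Condition on the configuration $\xi$ outside $D_5\cup H$, and let $m$ be the conditional mean of $f$. Let $\eta$ be the configuration in $D_5$, and let $a$ be the conditional probability that $D$ is pivotal for $\xi+\eta$. The event in the statement has conditional probability $ae^{-\vol(H)}$.

Let $\mathcal Q$ be the set of tiles meeting $D_3$. There are boundedly many, and they lie in $D_5$. Let $E$ be the event that $\eta$ has no white site and has a red site in each tile of $\mathcal Q$. Then $\PP(E)\geq c$.

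Form $\eta'$ from $\eta$ as follows. Delete the white sites. In each tile of $\mathcal Q$ without a red site, insert an independent red Poisson process of intensity $p$ conditioned to be nonempty. Then $\eta'$ has the law of $\eta$ conditioned on $E$, and $\xi+\eta'$ is a red cage for $\xi+\eta$. By Lemma~\ref{lem:cage}, $f(\xi+\eta')=1$ with probability at least $a$. Red sites in $H$ cannot decrease $f$, and $H$ has no white site with probability $e^{-(1-p)\vol(H)}$. Hence
\[m\geq c\,a\,e^{-(1-p)\vol(H)}.\]
The same argument with a white cage gives $1-m\geq c\,a\,e^{-p\vol(H)}$. Since $m(1-m)\geq\frac12\min\{m,1-m\}$, we obtain
\[ae^{-\vol(H)}\leq Ce^{-\kappa\vol(H)}\,m(1-m).\]
Average over $\xi$ and apply~\eqref{eq:poincare} with $\Omega=D_5\cup H$.
\end{proof}

\subsection{Sharp thresholds}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Take $s=0$ and write $g(p)=\PP_p(X)$. By translation invariance and~\eqref{eq:dp}, $I$ is the constant $g'(p)/(2N)^d$. The configurations in the $n$ tiles are independent and identically distributed, and $N^d\leq n\leq CN^d$.

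The influence of a tile with center $y$ is at most the probability that $\bar B(y,1)$ is pivotal. By Proposition~\ref{prop:pivotal} with $H=\varnothing$, this is at most $Cg'(p)/N^d$. Theorem~\ref{thm:bkkkl} now gives $Cg'/N^d\geq c\,g(1-g)(\log n)/n$, as required.
\end{proof}

Integrating the resulting bound on the derivative of $\log(g/(1-g))$ gives
\begin{equation}\label{eq:window}
\PP_p(X)\bigl(1-\PP_q(X)\bigr)\leq N^{-c(q-p)}\qquad(\kappa\leq p\leq q\leq1-\kappa).
\end{equation}

\section{Topology of Voronoi Tessellations}\label{sec:topology}

\subsection{Degenerate tuples}
For $y\in\R^d$ let $\hat y=(1,y,|y|^2)\in\R^{d+2}$.

\begin{definition}[$\delta$-degenerate tuple]
An $m$-tuple of points of $\R^d$, with $2\leq m\leq d+2$, is \textbf{degenerate} if $\hat y_1,\dots,\hat y_m$ are linearly dependent. It is \textbf{$\delta$-degenerate} if it can be made degenerate by moving each point a distance at most $\delta$.
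\end{definition}

These notions are translation invariant, so they make sense for tuples lying in a ball of radius less than $N/2$ in $\T$.

\begin{lemma}\label{lem:volume}
For $L\geq1$, the $\delta$-degenerate $m$-tuples in $B(0,L)^m$ form a set of Lebesgue measure at most $C\delta L^{dm}$.
\end{lemma}

\begin{proof}
The vectors $\hat y$ span $\R^{d+2}$. So the Gram determinant of $\hat y_1,\dots,\hat y_m$ is a nonzero polynomial on $\R^{dm}$, of degree bounded in terms of $d$. A $\delta$-degenerate tuple lies within $\sqrt m\,\delta$ of its zero set. By Wongkew's theorem~\cite{Won}, the $\epsilon$-neighborhood of the zero set of a nonzero polynomial on $\R^n$ meets a ball of radius $L$ in volume at most $C\sum_{j=1}^n\epsilon^jL^{n-j}$, where $C$ depends only on $n$ and the degree. The claim follows.
\end{proof}

\begin{definition}[$\delta$-critical point]
In a configuration belonging to $\G$, let $\rho$ be the distance from $x\in\T$ to the nearest site. We call $x$ \textbf{$\delta$-critical} if $\bar B(x,\rho+\delta)$ contains a $\delta$-degenerate tuple of distinct sites.
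\end{definition}

\subsection{Stability of Voronoi cells}
The next lemma is a version of the isotopy lemma from the critical point theory of distance functions~\cite{GS}.

\begin{lemma}\label{lem:flow}
Let $\omega\in\G$ have at least one red site. Partition its white sites as $W_1\cup W_2$, where $W_2$ is nonempty and consists of light sites. Put
\[a(x)=\min_{w\in W_1}\bigl(|x-w|-t_w\bigr)-r(x),\qquad b(x)=\dist(x,W_2)-r(x),\]
and $K=\{a\geq0,\ 0\leq b\leq\delta\}$. If $K$ contains no $\delta$-critical point, then some homeomorphism isotopic to the identity carries $\{a\geq0,\ b\geq0\}$ into $\{a\geq0,\ b>\delta\}$.
\end{lemma}

\begin{proof}
Let $x\in K$ and $\rho=r(x)$. No site is closer to $x$ than $\rho$, so $\rho\leq N/10$. Call a site \emph{active} at $x$ if it attains the minimum defining $r(x)$ or $\dist(x,W_2)$, or if $a(x)=0$ and it attains the minimum over $W_1$. Both colors occur among the active sites, and their distances from $x$ lie in $[\rho,\rho+\delta]$. We have $\rho>0$, since otherwise an active red site and an active white site would form a $\delta$-degenerate pair.

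For active $y$, let $u_y=(x-y)/|x-y|$, which is the gradient of $|\cdot-y|$ at $x$. We claim that the family $(u_y)$ is affinely independent. If not, some subfamily with between $2$ and $d+2$ members is affinely dependent. Move each corresponding site $y$ to $y'=x-\rho u_y$, a displacement of at most $\delta$. Both $y'$ and
\[|y'|^2=|x|^2-2\rho\langle x,u_y\rangle+\rho^2\]
are affine functions of $u_y$. So the moved tuple is degenerate and $x$ is $\delta$-critical, a contradiction.

By affine independence, there is a vector $v_x$ with $\langle v_x,u_w-u_y\rangle=1$ for every active white $w$ and active red $y$. Choose a neighborhood $U_x$ of $x$ on which the following hold.
\begin{itemize}
\item For all such $w$ and $y$, the function $|\cdot-w|-|\cdot-y|$ is smooth and has derivative at least $1/2$ in the direction $v_x$.
\item The minima defining $r$ and $\dist(\cdot,W_2)$ are attained only at sites active at $x$.
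\item If $a(x)=0$, the same is true of the minimum over $W_1$. If $a(x)>0$, then $a>0$.
\end{itemize}
Cover the compact set $K$ by finitely many $U_{x_j}$. Take smooth functions $\chi_j\geq0$ supported in $U_{x_j}$ with $\sum_j\chi_j\geq1$ on $K$, and consider the flow of the vector field $\sum_j\chi_jv_{x_j}$.

Along a trajectory, $b$ is Lipschitz. Wherever the field is nonzero, the right derivative of $b$ equals that of $|\cdot-w|-|\cdot-y|$ for some pair of minimizing sites. So this derivative is at least $\frac12\sum_j\chi_j$. In the same way, $a$ has nonnegative right derivative wherever $a\leq0$. Hence a trajectory that starts in $\{a\geq0,\ b\geq0\}$ remains there, $b$ never decreases along it, and $b$ increases at rate at least $1/2$ while $b\leq\delta$. The flow at time $2\delta+1$ is the required homeomorphism.
\end{proof}

Let $P^\bullet$ denote the union of the white cells of an unweighted configuration.

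\begin{corollary}\label{cor:push}
Almost surely on $\G$, some homeomorphism isotopic to the identity carries $P$ into the open set $\T\setminus P^\bullet\subset P$.
\end{corollary}

\begin{proof}
This is trivial if only one color occurs. Otherwise apply Lemma~\ref{lem:flow} with $\delta=0$ and $W_2=W$. By Lemma~\ref{lem:volume} and the Mecke formula, there are almost surely no degenerate tuples of sites.
\end{proof}

\section{Coupling construction}\label{sec:coupling}

We show that the damage done by making white sites heavy can be repaired by a proportionate increase of $p$.

\begin{proposition}\label{prop:compare}
There is $C_0=C_0(d,\kappa)$ such that, for every increasing topological event $X$ and all $s\in[0,1]$,
\[-\partial_sg\leq C_0\delta\,\partial_pg+Ce^{-cN^d}.\]
\end{proposition}

\begin{proof}
Let $E_z$ be the set of $\omega$ with $f(\omega+z^{\mathrm l})\neq f(\omega+z^{\mathrm h})$. By~\eqref{eq:ds} and~\eqref{eq:G},
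\[-\partial_sg\leq\int_\T\PP(E_z\cap\G)\,dz+Ce^{-cN^d}.\]

Suppose $\omega\in E_z\cap\G$ and $z$ is not a site of $\omega$. Then $\omega$ has a red site. Apply Lemma~\ref{lem:flow} to $\omega+z^{\mathrm l}$ with $W_2=\{z\}$, noting that
\[P(\omega+z^{\mathrm l})=\{a\geq0,\ b\geq0\},\qquad P(\omega+z^{\mathrm h})=\{a\geq0,\ b\geq\delta\}.\]
The first set is in $X$ and the second is not. As $X$ is increasing and topological, the conclusion of the lemma fails. So $K$ contains a $\delta$-critical point $x$. Its distance $\rho$ to the nearest site is at most $N/10$, and $|x-z|\leq\rho+\delta$.

Let $y_0$ be the center of the tile containing $x$, and let $\ell=\lfloor\rho\rfloor$. Then $H=B(y_0,\ell-1)$ contains no site, where $H=\varnothing$ if $\ell\leq1$. The ball $B=B(y_0,\ell+3)$ contains $z$ and a $\delta$-degenerate tuple of sites of $\omega+z^{\mathrm l}$. Let $Y=(y_1,\dots,y_k)$ list the members of this tuple other than $z$, so that $1\leq k\leq d+2$.

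Let $\mathcal D(y_0,\ell,k)$ be the set of all $(z,Y)\in B^{k+1}$ such that $Y$ or $(z,Y)$ is a $\delta$-degenerate tuple. By Lemma~\ref{lem:volume}, its measure is at most $C\delta(\ell+3)^{d(d+3)}$. A union bound and the multivariate Mecke formula give
\begin{multline*}
\int_\T\PP(E_z\cap\G)\,dz\\
\leq\sum_{y_0,\ell,k}\int_{\mathcal D(y_0,\ell,k)}\PP\bigl(\omega+Y\in E_z,\ H\text{ contains no site of }\omega\bigr)\,dz\,dY,
\end{multline*}
where the points of $Y$ receive independent random types.

Let $D$ be the union of the closed unit balls about $z,y_1,\dots,y_k$. The configurations $\omega+Y+z^{\mathrm l}$ and $\omega+Y+z^{\mathrm h}$ agree with $\omega$ outside $D$. So $\omega+Y\in E_z$ implies that $D$ is pivotal for $\omega$. By Proposition~\ref{prop:pivotal}, the integrand is at most
\[Ce^{-\kappa\vol(H)}\int_{B(y_0,\ell+8)}I(x)\,dx.\]
For fixed $\ell$, each point of $\T$ lies in at most $C(\ell+8)^d$ of the balls $B(y_0,\ell+8)$. Moreover $e^{-\kappa\vol(H)}\leq Ce^{-c\ell^d}$. Using~\eqref{eq:dp}, we conclude that
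\[\int_\T\PP(E_z\cap\G)\,dz\leq C\delta\,\partial_pg\sum_{\ell\geq0}(\ell+8)^{d(d+4)}e^{-c\ell^d}.\]
The series converges, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
By Proposition~\ref{prop:compare}, the function $s\mapsto g(p+C_0\delta s,s)$ has derivative at least $-Ce^{-cN^d}$ on $[0,1]$. Comparing its values at the endpoints gives~\eqref{eq:stable}.

For the coupling, let $\mathcal K$ be the space of compact subsets of $\T$. Let $\mu$ be the law of $P$ under $\PP_p$, and $\nu$ the law of $P_\delta$ under $\PP_q$. Write $K\ll K'$ if a homeomorphism isotopic to the identity carries $K$ into the interior of $K'$. This holds exactly when $K\ll M$ and $M\subset K'$ for some finite union $M$ of closed dyadic cubes of $\T$. The first condition is open in $K$ and the second is closed in $K'$. It follows that $\ll$ is a Borel relation and that, for any $E\subset\mathcal K$,
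\[X_E=\{K':K\ll K'\text{ for some }K\in E\}\]
is Borel. It is also increasing and topological.

By Corollary~\ref{cor:push}, $P\ll P$ almost surely on $\G$. So~\eqref{eq:G} and~\eqref{eq:stable} give, for every Borel $E$,
\[\mu(E)\leq\mu(X_E)+\PP(\G^c)\leq\nu(X_E)+Ce^{-cN^d}.\]
If $(E_1\times\mathcal K)\cup(\mathcal K\times E_2)$ contains the relation $\ll$, then $X_{E_1^c}\subset E_2$. Hence $\mu(E_1)+\nu(E_2)\geq1-Ce^{-cN^d}$. Theorem~\ref{thm:kellerer} provides a coupling of $\mu$ and $\nu$ under which $K\ll K'$ with probability at least $1-2Ce^{-cN^d}$. Finally, sample the two configurations from their conditional laws given these sets.
\end{proof}

\begin{corollary}\label{cor:discrete}
In the setting of Theorem~\ref{thm:stable}, use cubes of diameter at most $\delta/2$ to define the coarse state. Then
\[\PP_p(X)\leq\PP_{p+C_0\delta}(X_{\mathrm{stable}})+Ce^{-cN^d}.\]
\end{corollary}

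\begin{proof}
Let $(R',W')$ have the same coarse state as $(R,W)$, and let $x\in P_\delta$. The cube of the red site nearest to $x$ contains no point of $W$, so it contains a point of $R'$. Every point of $W'$ shares a cube with a point of $W$. Thus
\[\dist(x,R')\leq\dist(x,R)+\delta/2\leq\dist(x,W)-\delta/2\leq\dist(x,W').\]
So $P_\delta\in X$ implies $X_{\mathrm{stable}}$, and we may apply~\eqref{eq:stable}.
\end{proof}

\section{Homological Percolation in Every Degree}\label{sec:homological}

\subsection{Homological percolation ingredients}
We begin with the duality of Bobrowski and Skraba~\cite{BS1}, and include a proof for the present model.

\begin{lemma}\label{lem:duality}
Almost surely on $\G$, we have $\dim V_i(P)+\dim V_{d-i}(P^\bullet)=\binom di$. Consequently
\begin{equation}\label{eq:duality}
\bigl|\PP_p(S_i)+\PP_{1-p}(A_{d-i})-1\bigr|\leq Ce^{-cN^d}.
\end{equation}
\end{lemma}

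\begin{proof}
By Corollary~\ref{cor:push}, $V_i(P)$ is the image of $H_i(\T\setminus P^\bullet)$. This is the kernel of $H_i(\T)\to H_i(\T,\T\setminus P^\bullet)$. Poincar\'e--Lefschetz duality \cite[Theorem 3.44]{Hat} identifies the latter map with the restriction $H^{d-i}(\T)\to H^{d-i}(P^\bullet)$, whose rank is $\dim V_{d-i}(P^\bullet)$. For~\eqref{eq:duality}, note that $P^\bullet$ is a Voronoi percolation with parameter $1-p$.
\end{proof}

The next lemma is the symmetry argument of~\cite{DKS}.

\begin{lemma}\label{lem:spin}
If $\chr(\F)\neq2$ and $n=\binom di$, then $\PP_p(S_i)\geq\bigl(\PP_p(A_i)/36\bigr)^{2^{n-1}}$.
\end{lemma}

\begin{proof}
The coordinate subtori give a basis $(e_J)$ of $H_i(\T)$, indexed by the $i$-element subsets of $\{1,\dots,d\}$. The reflection $\sigma_j$ in the $j$th coordinate negates $e_J$ if $j\in J$ and fixes it otherwise. So the projection onto $\F e_J$ is a product of operators $(1\pm\sigma_j)/2$. Coordinate permutations act transitively on the lines $\F e_J$. It follows that no nonzero proper subspace is invariant under all isometries of $\T$.

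Write $V=V_i(P)$. It takes countably many values, since it is defined over the prime field. Let $q_k=\PP_p(\dim V\geq k)$, fix $1\leq k<n$, and put $e=q_k-q_{k+1}$. Every $k$-dimensional subspace is moved by some isometry, so it is the value of $V$ with probability at most $e/2$.

We can therefore divide the $k$-dimensional values into two families, each of probability at least $e/3$. Indeed, if some value has probability at least $e/3$, take it alone as one family. Otherwise collect values until their total probability first reaches $e/3$.

For each family, the event that $V$ contains one of its members is increasing. If both events occur, then $\dim V\geq k+1$. The Harris--FKG inequality gives $q_{k+1}\geq e^2/9$. Either $e\geq q_k/2$ or $q_{k+1}\geq q_k/2$, so in both cases $q_{k+1}\geq q_k^2/36$. Now iterate.
\end{proof}

To compare different degrees, we use the cup product argument of Lusternik--Schnirelmann theory.

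\begin{lemma}\label{lem:cup}
Let $i,j\geq1$ with $i+j\leq d$, and let $K,L\subset\T$ be compact. If $V_i(K)=0$ and $V_j(L)=0$, then $V_{i+j}(K\cup L)=0$. Consequently $A_i\subset A_1$, and for $p,q\geq0$ with $p+q\leq1$,
\begin{equation}\label{eq:subadd}
\PP_{p+q}(A_{i+j})\leq\PP_p(A_i)+\PP_q(A_j).
\end{equation}
\end{lemma}

\begin{proof}
Choose open sets $U\supset K$ and $U'\supset L$ whose homology maps to zero in $H_i(\T)$ and $H_j(\T)$ respectively. As $\F$ is a field, every $\alpha\in H^i(\T)$ vanishes on $U$, and so lifts to $H^i(\T,U)$. Likewise every $\beta\in H^j(\T)$ lifts to $H^j(\T,U')$. Then $\alpha\smile\beta$ lifts to $H^{i+j}(\T,U\cup U')$, so it vanishes on $U\cup U'$. These products span $H^{i+j}(\T)$, which proves the first claim. Taking $K=L$ and inducting gives $A_i\subset A_1$.

Give the sites independent uniform marks in $[0,1]$. Let $K$ be the union of the cells with marks in $[0,p]$, and $L$ the union of those with marks in $(p,p+q]$. Then $K$, $L$, and $K\cup L$ are Voronoi percolations with parameters $p$, $q$, and $p+q$. This proves~\eqref{eq:subadd}.
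\end{proof}

\subsection{The extreme degrees}
As in~\cite{BS2,DKS}, degree one reduces to classical percolation. For any $y\in\T$, couple the Poisson processes on $\T$ and $\R^d$ so that they agree in $B(y,N)$. The two red sets agree in $B(y,N/2)$ provided each point of that ball has a site within distance $N/10$. This fails with probability at most $Ce^{-cN^d}$.

\begin{proof}[Proof of Theorem~\ref{thm:homological}(c)]
Let $p<p_c$. If $A_1$ occurs, over any field, then $P$ contains a loop that is not contractible in $\T$. So a red path joins some tile to distance $N/3$ from its center. In $\R^d$, a given tile is entirely red with probability bounded away from zero. By the Harris--FKG inequality and Theorem~\ref{thm:known}(ii), such a path from that tile has probability exponentially small in $N$. A union bound over the tiles gives $\PP_p(A_1)\to0$, uniformly in $\F$.

Let $p>p_c$. If $d=2$, then $1-p<p_c$, and $\PP_p(S_1)\to1$ by~\eqref{eq:duality}. Suppose $d\geq3$, and put $L=N/(10\sqrt d)$. Place a bounded number of points $x_0,x_1,\dots,x_m=x_0$ in order around a coordinate circle, with spacing at most $L/4$. With probability tending to $1$, the following hold for every $k$.
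\begin{itemize}
\item A red path $\gamma_k$ in $x_k+\Lambda_{3L/2}$ joins $x_k+\Lambda_{L/4}$ to the boundary of $x_k+\Lambda_{3L/2}$. This is because the model in $\R^d$ almost surely has an unbounded red component.
\item The uniqueness event of Theorem~\ref{thm:known}(iii) holds in $x_k+\Lambda_{2L}$.
\end{itemize}
Both $\gamma_k$ and $\gamma_{k+1}$ lie in $x_k+\Lambda_{2L}$ and cross $x_k+(\Lambda_L\setminus\Lambda_{L/2})$. So their starting points are joined by a red path in $x_k+\Lambda_{2L}$. Concatenating these paths gives a red loop homotopic to the coordinate circle. Doing this for each of the $d$ circles shows that $\PP_p(S_1)\to1$.

The statements for degree $d-1$ now follow from~\eqref{eq:duality}.
\end{proof}

\subsection{A sharp transition}
The function $p\mapsto\PP_p(A_i)$ is continuous and runs from $0$ to $1-e^{-(2N)^d}$. It is strictly increasing by Theorem~\ref{thm:sharp}, so $\lambda_i$ is well defined.

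Set $\kappa=p_c/4$, so that constants now depend only on $d$. Since $A_i\subset A_1$, the preceding proof gives $\PP_{2\kappa}(A_i)\to0$. By~\eqref{eq:duality} it also gives $\PP_{1-2\kappa}(S_i)\to1$. Both limits are uniform in $\F$. Hence $\lambda_i\in[2\kappa,1-2\kappa]$ for $1\leq i\leq d-1$ and large $N$.

\begin{proof}[Proof of Theorem~\ref{thm:homological}(a) and (b)]
Let $p\leq\lambda_i$ and $p'=\max\{p,\kappa\}$, so that $\lambda_i-p'\geq\kappa(\lambda_i-p)$. Applying~\eqref{eq:window} to $A_i$ at the parameters $p'$ and $\lambda_i$ gives, for every field,
\begin{equation}\label{eq:below}
\PP_p(A_i)\leq\PP_{p'}(A_i)\leq2N^{-c(\lambda_i-p)}.
\end{equation}

Suppose $\chr(\F)\neq2$. By Lemma~\ref{lem:spin}, $\PP_{\lambda_i}(S_i)\geq c$. For $p\geq\lambda_i$, apply~\eqref{eq:window} to $S_i$ at the parameters $\lambda_i$ and $\min\{p,1-\kappa\}$. This gives
\begin{equation}\label{eq:above}
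1-\PP_p(S_i)\leq CN^{-c(p-\lambda_i)}.
\end{equation}
At $p=1-\lambda_{d-i}$, inequality~\eqref{eq:duality} shows that $1/3\leq\PP_p(S_i)\leq2/3$. Since $S_i\subset A_i$, the bounds~\eqref{eq:below} and~\eqref{eq:above} force $|p-\lambda_i|\leq C/\log N$. This proves (a).

For (b), use~\eqref{eq:below} to choose $\epsilon=C/\log N$ so that both $\PP_{\lambda_i-\epsilon}(A_i)$ and $\PP_{\lambda_j-\epsilon}(A_j)$ are at most $1/8$. Suppose that $\lambda_{i+j}\leq\lambda_i+\lambda_j-2\epsilon$. Then we can write $\lambda_{i+j}=p+q$ with $0\leq p\leq\lambda_i-\epsilon$ and $0\leq q\leq\lambda_j-\epsilon$. Now~\eqref{eq:subadd} gives $\PP_{\lambda_{i+j}}(A_{i+j})\leq1/4$. But this probability is at least $1/2$, including when $i+j=d$. The contradiction proves (b).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
If $d=2i$, then Theorem~\ref{thm:homological}(a) gives $|\lambda_i-1/2|\leq C/\log N$. So $N^{c|\lambda_i-1/2|}$ is bounded, and (a) follows after enlarging $C$.

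Theorem~\ref{thm:homological}(c) gives $\lambda_1\to p_c$. The first claim of (b) is then Theorem~\ref{thm:homological}(b) with $j=1$. Applying it $d-2i$ times gives $\lambda_{d-i}\geq\lambda_i+(d-2i)p_c-o(1)$. Together with $\lambda_i+\lambda_{d-i}\to1$, this proves the second claim.

Finally, iterating~\eqref{eq:subadd} gives
\[1-e^{-(2N)^d}=\PP_1(A_d)\leq d\,\PP_{1/d}(A_1).\]
This is a form on the torus of the Lebesgue covering theorem, or of the $d$-dimensional Hex theorem. It shows that $\PP_{1/d}(A_1)$ does not tend to $0$, so $p_c\leq1/d$ by Theorem~\ref{thm:homological}(c). When $1/d<p<1-1/d$, both colors are therefore supercritical.
\end{proof}

\end{document}
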